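# A short proof of the Fujita–Murakami theorem on deformed Cartan matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujita and Murakami expressed the $(q,t,\mu)$-deformation of a symmetrizable generalized Cartan matrix, and its inverse, through graded modules over a generalized preprojective algebra and through a braid group action. We prove their theorem in all types and over every field, starting from the generators and relations of the algebra. An elementary division lemma replaces the structure theory of generalized preprojective algebras. The braid group formula becomes a telescoping sum, and it holds without any reducedness assumption.

## 1. The theorem

### 1.1. Definitions

We follow the conventions of [FM2].

**Matrices.** Let $C=(c_{ij})_{i,j\in I}$ be an irreducible generalized Cartan matrix. Let $D=\operatorname{diag}(d_i)$, with $d_i\in\mathbb Z_{>0}$, be such that $DC$ is symmetric, and put $r=\operatorname{lcm}(d_i\mid i\in I)$. Write $i\sim j$ if $c_{ij}<0$. In that case put $g_{ij}=\gcd(|c_{ij}|,|c_{ji}|)$ and $f_{ij}=|c_{ij}|/g_{ij}$, so that $d_if_{ij}=d_jf_{ji}=\operatorname{lcm}(d_i,d_j)$.

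Let $\Gamma_0$ be the abelian group generated by $q$ and the symbols $\mu_{ij}^{(g)}$ ($i\sim j$, $1\le g\le g_{ij}$), subject to $\mu_{ij}^{(g)}\mu_{ji}^{(g)}=1$. Let $\Gamma=\Gamma_0\times t^{\mathbb Z}$ and $[k]_q=(q^k-q^{-k})/(q-q^{-1})$. The *deformed Cartan matrix* $\mathsf C=C(q,t,\mu)$ has entries
$$
\mathsf C_{ii}=q^{d_i}t^{-1}+q^{-d_i}t,\qquad 
\mathsf C_{ij}=-[f_{ij}]_{q^{d_i}}\sum_{g}\mu_{ij}^{(g)}\quad(i\sim j),
$$
and its other entries are zero. We normalize it as
$$
B=tq^{-D}\mathsf C=1-t\mathsf A+t^2Q,\qquad Q=q^{-2D}.
$$
The matrix $\mathsf A$ has entries in $\mathbb Z_{\ge0}[\Gamma_0]$ and specializes to $A=2-C$ at $q=\mu=1$. The inverse of $\mathsf C$, expanded at $t=0$, is $\widetilde{\mathsf C}=B^{-1}tq^{-D}$.

Let $(\alpha_i)$ be the standard basis of $\mathbb Q(\Gamma)^I$, and let $\pi_i$ be the $i$-th diagonal matrix unit. Put
$$
T_i=1-\pi_iB,\qquad\text{that is,}\qquad T_i\alpha_j=\alpha_j-q^{-d_i}t\,\mathsf C_{ij}\alpha_i .
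$$
As in [FM2], $(\varpi_i^\vee,x)$ is the coefficient of $\alpha_i$ in $x$.

**The algebra.** Fix a field $\Bbbk$, an integer $\ell\ge1$, and signs $\operatorname{sgn}(i,j)=-\operatorname{sgn}(j,i)$ for $i\sim j$. Take the quiver with vertex set $I$, a loop $\varepsilon_i$ at each vertex, and arrows $a_{ij}^{(g)}=e_ia_{ij}^{(g)}e_j$ for $i\sim j$ and $1\le g\le g_{ij}$. The *generalized preprojective algebra* $\Pi$ is its path algebra modulo the relations

- (R1) $\varepsilon_i^{f_{ij}}a_{ij}^{(g)}=a_{ij}^{(g)}\varepsilon_j^{f_{ji}}$;
- (R2) $\displaystyle\sum_{j\sim i}\sum_g\sum_{k=0}^{f_{ij}-1}\operatorname{sgn}(i,j)\,\varepsilon_i^k a_{ij}^{(g)}a_{ji}^{(g)}\varepsilon_i^{f_{ij}-1-k}=0$ for each $i$;
- (R3) $\varepsilon_i^{r\ell/d_i}=0$.

It is $\Gamma$-graded by $\deg\varepsilon_i=q^{2d_i}$ and $\deg a_{ij}^{(g)}=q^{-d_if_{ij}}t\mu_{ij}^{(g)}$.

For a graded space $M$, put $\dim_\Gamma M=\sum_\gamma(\dim M_\gamma)\gamma$. We write $\gamma M$ for its shift by $\gamma\in\Gamma$, and $M_m$ for its part of $t$-degree $m\in\mathbb Z$. Thus $\Pi_0=H=\prod_iH_i$, where
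$$
H_i=\Bbbk[\varepsilon_i]/(\varepsilon_i^{r\ell/d_i}),\qquad 
\eta_i:=\dim_\Gamma H_i=\frac{1-q^{2r\ell}}{1-q^{2d_i}}.
$$

**Modules.** Let $\mathcal M$ be the category of graded left $\Pi$-modules $M$ with every $M_m$ finite-dimensional and $M_m=0$ for $m\ll0$. It contains
$$
P_i=\Pi e_i,\qquad \bar P_i=P_i/P_i\varepsilon_i,\qquad E_i=P_i/\Pi_{>0}e_i,\qquad S_i=E_i/\varepsilon_iE_i .
$$
Let $R$ be the matrix with entries $R_{ij}=\dim_\Gamma e_i\bar P_j$.

Let $\phi$ be the anti-involution of $\Pi$ that fixes $e_i,\varepsilon_i$ and exchanges $a_{ij}^{(g)}$ with $a_{ji}^{(g)}$. It acts on $\Gamma$ by fixing $q,t$ and inverting each $\mu_{ij}^{(g)}$. Twisting the action and the grading by $\phi$ turns $M$ into a graded right module $M^\phi$. The *Euler–Poincaré pairing* is
$$
\langle M,N\rangle=\sum_{k\ge0}(-1)^k\dim_\Gamma\operatorname{Tor}^\Pi_k(M^\phi,N).
$$
We will see that it takes values in $\mathbb Z[\mu^{\pm1}]((q))((t))$. All fractions below are expanded in this ring.

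**Finite type.** The matrix $C$ is of *finite type* if $DC$ is positive definite. Then the Dynkin diagram is a tree and all $g_{ij}=1$. For arbitrary $i,j$, let $\mu_{ij}$ be the product of the parameters $\mu^{(1)}$ along the path from $i$ to $j$, so that $\mu_{ij}\mu_{jk}=\mu_{ik}$. Let $h$ and $h^\vee$ be the Coxeter and dual Coxeter numbers. Define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$, where $w_0$ is the longest element of the Weyl group. Put
$$
\zeta=q^{-rh^\vee}t^h .
$$
In infinite type, put $h=\infty$ and $\zeta=0$, and omit every term containing $\zeta$.

### 1.2. Statement

**Theorem.**

**(1)** *For $M,N\in\mathcal M$, each degree $\gamma\in\Gamma$ occurs in only finitely many of the spaces $\operatorname{Tor}_k^\Pi(M^\phi,N)$. We have*
$$
\langle E_i,S_j\rangle=\frac{q^{-d_i}t}{1-\zeta^2}\bigl(\mathsf C_{ij}-\zeta\mu_{ii^*}\mathsf C_{i^*j}\bigr),\qquad 
\langle P_i,\bar P_j\rangle=R_{ij},
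$$
*and in general*
$$
\langle M,N\rangle=\sum_{i,j}(\dim_\Gamma e_iM)^\phi\;\eta_i^{-1}\langle E_i,S_j\rangle\;\dim_\Gamma e_jN .
$$

**(2)** *We have*
$$
\widetilde{\mathsf C}_{ij}=\frac{q^{-d_j}t}{1-\zeta^2}\bigl(R_{ij}-\zeta\mu_{ii^*}R_{i^*j}\bigr).
$$
*In particular, in infinite type $\widetilde{\mathsf C}_{ij}=q^{-d_j}t\dim_\Gamma e_i\bar P_j$ has non-negative coefficients.*

**(3)** *The $T_i$ define an action of the braid group of $C$. If $(i_k)_{k\ge1}$ is a sequence in which every element of $I$ occurs infinitely often, then, as a $t$-adically convergent sum,*
$$
\widetilde{\mathsf C}_{ij}=q^{-d_j}t\sum_{k:\;i_k=j}(\varpi_i^\vee,\,T_{i_1}\cdots T_{i_{k-1}}\alpha_j)\qquad\text{for all } i,j .
$$
*No other sequence has this property.*

This contains the three main claims of [FM2], in the precise forms given there in Proposition 1.5, Theorem 1.8, Proposition 2.11 and Corollaries 2.12 and 2.15.

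The finite-type formula in [FM2, Corollary 2.15(1)] is printed with $q^{-d_i}$ in place of $q^{-d_j}$. This is a misprint: for $i\sim j$, the lowest terms of $R_{ij}$ and $\widetilde{\mathsf C}_{ij}$ are $t\mathsf A_{ij}$ and $q^{-d_j}t^2\mathsf A_{ij}$.

### 1.3. Earlier work and what is new

To my knowledge, the only earlier proof of the full theorem is that of Fujita and Murakami [FM2], which builds on their finite-type paper [FM1]. Special cases of (3) are due to Hernandez–Leclerc [HL] and Kashiwara–Oh [KO]. In finite type, the operators $T_i$ come from Bouwknegt–Pilch [BP] and Chari [Ch].

The proof in [FM2] has three substantial inputs. We use none of them.

| Input to the earlier proof | Replacement here |
|---|---|
| Local freeness of $\Pi$ and the resolutions of the $E_i$, obtained in [GLS] using reflection functors and Auslander–Reiten theory | One induction (Lemma 1) and a dimension count |
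| The finite-type syzygy computation of [FM1], whose formula for $T_{w_0}$ is taken from the representation theory of quantum affine algebras | A Weyl group identity and a determinant (§4) |
| For (3): the tilting ideals of Fu–Geng [FG], Murakami's description of their layers, and derived tensor products | A telescoping sum and a $2\times2$ computation (§2) |

The new contribution is this proof, chiefly Lemma 1. Part (3) is also stronger than the statement in [FM2], which requires an infinite reduced word or, in finite type, a sequence built from a reduced word for $w_0$.

For ordinary preprojective algebras and for species, the Hilbert series underlying (2) has several known proofs. They use Auslander–Reiten theory [BBK, Hub], quantum $SL_2$ [MOV], or reduction to affine quivers and the McKay correspondence [EE]. The complex in §3.1 is the standard one; see [BBK] and [GLS, §12]. Its link with Chebyshev polynomials is also known; see [ES, Hub]. Lemma 1 is modelled on Baer's criterion for injectivity, applied one degree at a time.

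### 1.4. Standard facts used

Besides basic linear and homological algebra, we use the following.

- The algebra $H_i$ is local and self-injective.
- (Perron–Frobenius.) The largest eigenvalue $\lambda$ of $A$ has an eigenvector $v$ with positive entries. Since $D^{1/2}AD^{-1/2}$ is symmetric, $C$ is of finite type exactly when $\lambda<2$.
- In finite type, $\lambda=2\cos(\pi/h)$ [Hum, §3.17]. The element $w_0$ is the only element of the Weyl group that sends every simple root to a negative root [Hum, §1.8]. The involution $*$ preserves $C$ and $D$. We also use the tabulated values of $h$ and $h^\vee$.

## 2. Proof of (3)

**The inversion formula.** Put $W_k=T_{i_1}\cdots T_{i_k}$ and $W_0=1$. Then $W_{k-1}-W_k=W_{k-1}\pi_{i_k}B$, so
$$
1-W_n=\Bigl(\sum_{k=1}^nW_{k-1}\pi_{i_k}\Bigr)B .
$$
Each $T_i$ is polynomial in $t$ and congruent to $1-\pi_i$ modulo $t$. So any product that contains every $T_i$ is divisible by $t$. Our sequence splits into infinitely many consecutive blocks, each containing every index. Hence $W_n\to0$ in the $t$-adic topology, and
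$$
B^{-1}=\sum_{k\ge1}W_{k-1}\pi_{i_k}.
$$
Multiplying on the right by $tq^{-D}$ and taking the $(i,j)$ entry gives the formula.

Conversely, suppose the formula holds and $j$ occurs only finitely often. Then $p=B^{-1}\alpha_j$ is polynomial in $t$. This is impossible, because $Q$ is invertible and so $\deg_t(Bp)=\deg_tp+2$.

**The braid relations.** Each $T_i$ is invertible, since $\det T_i=-q^{-2d_i}t^2$. Fix $i\ne j$. The principal minor of $B$ on $\{i,j\}$ is $1$ modulo $t$, so it is nonzero. Therefore $\mathbb Q(\Gamma)^I$ is the direct sum of the plane spanned by $\alpha_i,\alpha_j$ and the common kernel of rows $i,j$ of $B$. Both $T_i$ and $T_j$ fix the second summand pointwise. On the plane they act by
$$
T_i=\begin{pmatrix}-x&u\\0&1\end{pmatrix},\qquad 
T_j=\begin{pmatrix}1&0\\w&-y\end{pmatrix},
$$
where $x=q^{-2d_i}t^2$, $y=q^{-2d_j}t^2$, $u=-B_{ij}$ and $w=-B_{ji}$.

If $c_{ij}=0$, these matrices are diagonal and commute. If $c_{ij}c_{ji}\ge4$, there is no relation to check. Otherwise we may assume $c_{ji}=-1$ and $c_{ij}=-k$ with $k\in\{1,2,3\}$, so that $d_j=kd_i$. Put $z=q^{-d_i-d_j}t^2$. Then $uw=[k]_{q^{d_i}}z$.

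For $k=1$ we have $x=y=uw=z$, and multiplication gives
$$
T_iT_jT_i=-z\begin{pmatrix}0&u\\w&0\end{pmatrix}=T_jT_iT_j .
$$
For $k=2,3$, both $T_iT_j$ and $T_jT_i$ have determinant $xy=z^2$ and trace
$$
uw-x-y=\bigl([k]_{q^{d_i}}-q^{(k-1)d_i}-q^{(1-k)d_i}\bigr)z=(k-2)z .
$$
By Cayley–Hamilton, $(T_iT_j)^k=-z^k=(T_jT_i)^k$ on the plane. $\square$

## 3. The graded dimension of $\Pi$

### 3.1. The presentation

The path algebra modulo (R1) and (R3) is the tensor algebra $\Lambda=T_H(V)$, where $V$ is the $H$-bimodule generated by the $a_{ij}^{(g)}$ subject to (R1).

Each arrow $a_{ij}^{(g)}$ generates a direct summand $H_i\otimes_ZH_j$ of $V$. Here $Z=\Bbbk[z]/(z^{r\ell/\operatorname{lcm}(d_i,d_j)})$ acts through $z\mapsto\varepsilon_i^{f_{ij}}$ and $z\mapsto\varepsilon_j^{f_{ji}}$. The $\varepsilon_i^k$ with $0\le k<f_{ij}$ form a $Z$-basis of $H_i$.

For $i\sim j$, $1\le g\le g_{ij}$ and $0\le k<f_{ij}$, put
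$$
b=\varepsilon_i^ka_{ij}^{(g)},\qquad 
b'=\operatorname{sgn}(i,j)\,a_{ji}^{(g)}\varepsilon_i^{f_{ij}-1-k},\qquad e_b=e_j .
$$
Sums over $b$ run over all these elements. We have $e_bb'=b'$, and the description of $V$ gives
$$
V=\sum_bHb',\qquad V\otimes_HX=\bigoplus_b b\otimes e_bX\cong\bigoplus_b e_bX \tag{3.1}
$$
for every left $H$-module $X$. Exactly $A_{ij}$ of the elements $b$ lie in $e_iVe_j$, and the sum of their degrees is $t\mathsf A_{ij}$.

The relations (R2) are the components $e_i\rho$ of $\rho=\sum_bbb'\in\Lambda_2$. The element $\rho$ commutes with $H$. Indeed, it commutes with the $e_i$, and by (R1)
$$
\varepsilon_i\rho-\rho\varepsilon_i=\sum_{j,g}\operatorname{sgn}(i,j)\bigl(\varepsilon_i^{f_{ij}}a_{ij}^{(g)}a_{ji}^{(g)}-a_{ij}^{(g)}a_{ji}^{(g)}\varepsilon_i^{f_{ij}}\bigr)=0 .
$$
So the ideal $J=\Lambda\rho\Lambda$ satisfies $J_{m+2}=VJ_{m+1}+\rho\Lambda_m$. Since $\Pi=\Lambda/J$, this says that the sequence
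$$
\Pi_m\xrightarrow{\ \psi\ }V\otimes_H\Pi_{m+1}\xrightarrow{\ \mathrm{mult}\ }\Pi_{m+2}\longrightarrow0,\qquad 
\psi(y)=\sum_bb\otimes b'y, \tag{3.2}
$$
is exact for $m\ge-1$, where $\Pi_{-1}=0$. By (3.1), exactness in the middle has the following concrete form.

> **(E)** If elements $y_b\in e_b\Pi_{m+1}$ satisfy $\sum_bby_b=0$, then there is $y\in\Pi_m$ with $y_b=b'y$ for all $b$.

Also by (3.1), the kernel of $\psi$ on $\Pi_m$ is the left $H$-module
$$
K_m=\{y\in\Pi_m: Vy=0\}.
$$
It remains to find out when $K_m$ vanishes.

### 3.2. The division lemma

**Lemma 1.** *Let $n\ge0$, and suppose that $K_m=0$ for all $m<n$. Then, for $0\le m\le n+1$, every left $H$-linear map $u:\Pi_m\to K_n$ is right multiplication by an element of $\Pi_{n-m}$. Consequently, if $e_i\Pi_{n+1}\ne0$ for all $i$, then $K_n=0$.*

*Proof.* We use induction on $m$. For $m=0$, take the element $u(1)$.

Assume the assertion for some $m\le n$, and let $u:\Pi_{m+1}\to K_n$ be left $H$-linear. Applying the induction hypothesis to the maps $p\mapsto u(pb')$, we get $y_b\in\Pi_{n-m}$ with
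$$
u(pb')=py_b\qquad(p\in\Pi_m).
$$
Since $b'=e_bb'$, we may replace $y_b$ by $e_by_b$.

We claim that the element $z=\sum_bby_b\in\Pi_{n-m+1}$ is zero. If $m=0$, this holds because $y_b=u(b')\in K_n$. If $m\ge1$, then for every $p\in\Pi_{m-1}$,
$$
pz=\sum_b(pb)y_b=u\Bigl(p\sum_bbb'\Bigr)=0 .
$$
By hypothesis, no nonzero element of degree less than $n$ is killed by $V$. If $z$ were nonzero, we could therefore multiply it on the left by $m-1$ elements of $V$ in turn and reach a nonzero element of degree $n$. This contradicts $\Pi_{m-1}z=0$ and proves the claim.

By (E), there is $y\in\Pi_{n-m-1}$ with $y_b=b'y$ for all $b$. Thus $u(pb')=pb'y$. The elements $pb'$ span $\Pi_{m+1}$, so the induction is complete.

Taking $m=n+1$ gives $\operatorname{Hom}_H(\Pi_{n+1},K_n)=0$, since $\Pi_{-1}=0$. If $e_i\Pi_{n+1}$ and $e_iK_n$ were both nonzero, the unique simple $H_i$-module would be a quotient of the first and a submodule of the second. That would give a nonzero homomorphism. $\square$

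### 3.3. Counting dimensions

Define the Chebyshev polynomials by $U_{-1}=0$, $U_0=1$ and $U_{m+1}(x)=xU_m(x)-U_{m-1}(x)$. In infinite type, $\lambda\ge2$, so the sequence $U_m(\lambda)$ is increasing. In finite type, $U_m(\lambda)=\sin((m+1)\pi/h)/\sin(\pi/h)$. Hence
$$
U_m(\lambda)>0\quad(0\le m<h-1),\qquad\text{and}\qquad U_{h-1}(\lambda)=0\ \text{ in finite type}. \tag{3.3}
$$

**Lemma 2.** *We have $K_n=0$ for all $n<h-2$. In finite type, $\Pi_{h-1}=0$ and $U_{h-1}(A)=0$.*

*Proof.* Let $\Delta_m=(\dim_\Bbbk e_i\Pi_me_j)_{i,j}$. The matrix $\Delta_0$ is diagonal with positive diagonal entries.

Let $n\ge0$ and suppose that $K_m=0$ for all $m<n$. Then (3.1) and (3.2) give $\Delta_{m+2}=A\Delta_{m+1}-\Delta_m$ for $-1\le m<n$. Therefore
$$
\Delta_{n+1}=U_{n+1}(A)\Delta_0 .
$$
In particular, $U_{n+1}(A)$ has non-negative entries. It sends the positive vector $v$ to $U_{n+1}(\lambda)v$. So, for each $i$,
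$$
e_i\Pi_{n+1}=0\iff\text{row $i$ of }U_{n+1}(A)\text{ is zero}\iff U_{n+1}(\lambda)=0 .
$$
If $n<h-2$, then (3.3) shows that every $e_i\Pi_{n+1}$ is nonzero, and Lemma 1 gives $K_n=0$. This proves the first assertion by induction. In finite type, the displayed equivalences for $n=h-2$ prove the second. $\square$

Write $R=\sum_{m\ge0}R_mt^m$. Each matrix $R_m$ has entries in $\mathbb Z_{\ge0}[\Gamma_0]$, and $R_0=1$. Put $R_{-1}=0$.

**Proposition 3.** *Each $e_i\Pi_me_j$ is a free right $H_j$-module, so that $\dim_\Gamma e_i\Pi e_j=R_{ij}\eta_j$. In infinite type, $BR=1$. In finite type, $R$ has $t$-degree at most $h-2$, and*
$$
BR=1+t^hL,\qquad\text{where } L=QR_{h-2}.
$$

*Proof.* The element $e_i\rho$ has degree $q^{-2d_i}t^2$. For $-1\le m<h-2$, Lemma 2 and (3.2) therefore give exact sequences of graded right $H_j$-modules
$$
0\to q^{-2d_i}t^2\,e_i\Pi_me_j\to\bigoplus_{b\in e_iV}\deg(b)\,e_b\Pi_{m+1}e_j\to e_i\Pi_{m+2}e_j\to0 .
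$$
By induction on $m$, the first two terms are free. Since $H_j$ is self-injective, the sequence splits. Since $H_j$ is local, the third term is free. In finite type, the remaining components $\Pi_m$ vanish, because $\Pi_{h-1}=0$ and $\Pi_{m+1}=V\Pi_m$. This proves freeness.

The split sequences stay exact after applying $-\otimes_{H_j}H_j/(\varepsilon_j)$. Taking graded dimensions gives
$$
R_{m+2}-\mathsf AR_{m+1}+QR_m=0\qquad(-1\le m<h-2). \tag{3.4}
$$
The left side is the coefficient of $t^{m+2}$ in $BR$. Both formulas for $BR$ follow. $\square$

This already proves (2), including positivity, in infinite type.

## 4. The correction term in finite type

Let $C$ be of finite type, and let $\nu$ be the matrix with entries $\nu_{ij}=\delta_{j,i^*}\mu_{ii^*}$. Then $\nu^2=1$. Also $\nu B=B\nu$, because $B_{ij}/\mu_{ij}$ does not involve $\mu$ and is unchanged by $(i,j)\mapsto(i^*,j^*)$.

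**Proposition 4.** $BR=RB=1+\zeta\nu$.

*Proof.* **Step 1: $L$ commutes with $B$.** Since $BR\equiv1\pmod{t^h}$, also $RB\equiv1\pmod{t^h}$. As $RB$ has degree at most $h$, we have $RB=1+t^hL'$ with $L'$ independent of $t$. The identity $(BR)B=B(RB)$ gives $LB=BL'$. Setting $t=0$ gives $L=L'$. Hence $BR=RB$ and $LB=BL$.

**Step 2: $L=\gamma\nu$ for some $\gamma\in\Gamma_0$.** By (3.4), $L$ specializes to $U_{h-2}(A)$ at $q=\mu=1$. We identify this matrix using the classical bipartite factorization of a Coxeter element.

Split $I=I_+\sqcup I_-$ into two sets of pairwise non-adjacent vertices. The simple reflections are $s_i=1-\pi_iC$. Their products
$$
s_\pm=\prod_{i\in I_\pm}s_i=1-\sum_{i\in I_\pm}\pi_iC
$$
satisfy $s_\pm^2=1$ and $s_++s_-=A$. So the alternating products $\sigma_m=s_+s_-s_+\cdots$, with $m$ factors, satisfy $\sigma_mA=\sigma_{m+1}+\sigma_{m-1}$ for $m\ge1$. By induction,
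$$
\sigma_m=s_+U_{m-1}(A)-U_{m-2}(A)\qquad(m\ge1).
$$
Lemma 2 now gives $\sigma_h=-U_{h-2}(A)$. This element of the Weyl group has non-positive entries, so it is $w_0$.

Thus $L$ specializes to the permutation matrix of $*$. Its entries have non-negative integer coefficients, so $L=\operatorname{diag}(\gamma_i)\,\nu$ with $\gamma_i\in\Gamma_0$. Both $L$ and $\nu$ commute with $B$, and hence $\gamma_i=\gamma_j$ whenever $i\sim j$. By irreducibility, the $\gamma_i$ have a common value $\gamma$.

**Step 3: $\gamma=q^{-rh^\vee}$.** As a polynomial in $t$, $\det B$ has degree $2|I|$, constant term $1$ and leading coefficient $\det Q$. So the product of its roots, in an algebraic closure of $\mathbb Q(\Gamma_0)$, is $(\det Q)^{-1}$. Since
$$
BR\,(1-\gamma t^h\nu)=1-\gamma^2t^{2h},
$$
every root $\tau$ satisfies $\gamma^2\tau^{2h}=1$. Multiplying over all roots gives
$$
\gamma^{4|I|}=(\det Q)^{2h}=q^{-4h\sum_id_i}.
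$$
The group $\Gamma_0$ is torsion-free, so it remains to check that $h\sum_id_i=|I|\,rh^\vee$. Both sides scale with $D$, so we may take $D$ minimal. In types $A$, $D$, $E$ the identity reads $h=h^\vee$. The other types are read off from the table.

| Type | $\sum_i d_i$ | $h$ | $r$ | $h^\vee$ |
|---|---|---|---|---|
| $B_n$ | $2n-1$ | $2n$ | $2$ | $2n-1$ |
| $C_n$ | $n+1$ | $2n$ | $2$ | $n+1$ |
| $F_4$ | $6$ | $12$ | $2$ | $9$ |
| $G_2$ | $4$ | $6$ | $3$ | $4$ |

This proves the proposition. $\square$

## 5. Proof of (1) and (2)

Propositions 3 and 4 give, in every type,
$$
B^{-1}=\frac{1-\zeta\nu}{1-\zeta^2}\,R,\qquad 
R^{-1}=\frac{1-\zeta\nu}{1-\zeta^2}\,B. \tag{5.1}
$$
Since $\widetilde{\mathsf C}=B^{-1}tq^{-D}$, the first identity is (2).

For (1) we use the usual argument that the Euler form is inverse to the Hilbert series, and we check that it converges. Let $\mathfrak m\subset\Pi$ be the ideal generated by all arrows and loops. It is nilpotent modulo each $\Pi_{>m}$, so Nakayama's lemma holds for graded modules bounded below in $t$. Repeatedly lifting homogeneous bases modulo $\mathfrak m$ gives a minimal graded projective resolution $F_\bullet\to M^\phi$. Here $F_k$ is a direct sum of shifts of the modules $e_i\Pi$, with graded multiplicities $p_{k,i}\in\mathbb Z_{\ge0}[\Gamma_0]((t))$.

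For $k\ge1$, each generator of $F_k$ maps to a nonzero element of $F_{k-1}\mathfrak m$. So every degree occurring in $F_k$ is a degree of $M^\phi$ multiplied by the degrees of at least $k$ arrows and loops. Every degree in $F_k\otimes_\Pi N$ is such a degree multiplied by a degree of $N$.

Now fix the exponent of $t$. Only finitely many degrees of $M^\phi$ and $N$ can contribute, and the number of factors $a_{ij}^{(g)}$ is bounded independently of $k$. The other factors are loops, each of which raises the exponent of $q$ by at least $2$. So in this $t$-degree, the exponents of $q$ occurring in $F_k$ and in $F_k\otimes_\Pi N$ tend to infinity with $k$.

It follows that in each $\Gamma$-degree, both complexes are bounded complexes of finite-dimensional spaces. This proves the finiteness assertion in (1). It also shows that the sums $p_i=\sum_k(-1)^kp_{k,i}$ converge in $\mathbb Z[\mu^{\pm1}]((q))((t))$, coefficientwise in $t$.

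Taking Euler characteristics of the two complexes and using Proposition 3, we get
$$
(\dim_\Gamma e_jM)^\phi=\sum_ip_iR_{ij}\eta_j,\qquad 
\langle M,N\rangle=\sum_ip_i\dim_\Gamma e_iN .
$$
Eliminating the $p_i$ gives
$$
\langle M,N\rangle=\sum_{i,j}(\dim_\Gamma e_iM)^\phi\;\eta_i^{-1}(R^{-1})_{ij}\;\dim_\Gamma e_jN .
$$
In particular $\langle E_i,S_j\rangle=(R^{-1})_{ij}$, so this is the general formula in (1). The second identity of (5.1), together with $d_{i^*}=d_i$, gives the stated value of $\langle E_i,S_j\rangle$. Finally, $P_i^\phi\cong e_i\Pi$ is projective, so $\langle P_i,\bar P_j\rangle=\dim_\Gamma e_i\bar P_j=R_{ij}$. This completes the proof of the theorem. $\square$
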